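\documentclass[reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title[Fluctuations of point vortices with common noise]
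{An energy proof of the central limit theorem for stochastic point
vortices with common noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shao and Zhao proved that the fluctuations of the stochastic point vortex
model with common noise converge in distribution to the solution of a
linear SPDE. We give a short proof that uses neither relative entropy nor
tightness. A deterministic inequality shows that the nonlinear part of the
interaction is of higher order in a negative Sobolev norm. One energy
estimate then compares the fluctuation process with a copy of its limit.
The argument needs only an $L^2$ bound on the mean field density, and it
gives convergence in a stronger topology.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper concerns $N$ point vortices on the torus $\T=(\R/2\pi\Z)^2$,
which move for $t\in[0,T]$ according to
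\begin{equation}\label{eq:vortex}
X_i^N(t)=X_i(0)+\frac1N\sum_{j\ne i}\int_0^tK\big(X_i^N(s)-X_j^N(s)\big)\dd s
+\sqrt2B_i(t)+\int_0^t\sigma\big(X_i^N(s)\big)\circ\mathrm dW_s .
\end{equation}
The Biot--Savart kernel is $K=\nabla^\perp G$, where
$\nabla^\perp=(\partial_2,-\partial_1)$ and $G$ is the Green function of
$-\Delta$ on $\T$. We set $K(0)=0$. The vector field $\sigma$ is smooth and
divergence free. The individual noises $B_i$ are planar Brownian motions,
the common noise $W$ is a real Brownian motion, and each $X_i(0)$ has
density $v_0$. All of these random objects are independent.

The empirical measure $\mu_N(t)=\frac1N\sum_i\delta_{X_i^N(t)}$ approximates
the solution of the stochastic Navier--Stokes equation
\begin{equation}\label{eq:mean}
\mathrm dv=\big(\Delta v-K*v\cdot\nabla v\big)\dd t
-\sigma\cdot\nabla v\circ\mathrm dW_t,\qquad v|_{t=0}=v_0 .
\end{equation}
Our subject is the fluctuation process
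\[
\eta^N_t=\sqrt N\,\big(\mu_N(t)-v_t\big).
\]

For $\sigma=0$, the mean field limit is due to Osada \cite{Osa86} and to
Fournier, Hauray and Mischler \cite{FHM14}. Jabin and Wang \cite{JW18} made
it quantitative by bounding the relative entropy of the law of the
particles, and Wang, Zhao and Zhu \cite{WZZ23} deduced a central limit
theorem from that bound. Shao and Zhao carried out both steps in the
presence of common noise. They bounded the conditional relative entropy in
\cite{SZ24}, and showed in \cite{SZ25} that $\eta^N$ converges in
distribution to the solution of
\begin{equation}\label{eq:limit}
\begin{split}
\mathrm d\eta={}&\Big(\Delta\eta-\nabla\cdot(v\,K*\eta)-\nabla\cdot(\eta\,K*v)
+\tfrac12\sigma\cdot\nabla(\sigma\cdot\nabla\eta)\Big)\dd t\\
&-\sigma\cdot\nabla\eta\dd W_t+\mathrm d\cM_t .
\end{split}
\end{equation}
Here $\eta_0$ is Gaussian, and $\cM$ is Gaussian conditionally on $W$.
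Definition~\ref{def:data} specifies the law of $(\eta_0,\cM,W)$, and we call
a triple with this law \emph{admissible}.

We give a direct proof of their theorem, in the following stronger form.

\begin{theorem}\label{thm:main}
Let $v_0\in L^2(\T)$ be a probability density, and let $X^N$, $N\ge1$, and
$v$ solve \eqref{eq:vortex} and \eqref{eq:mean} in the sense of
Definition~\ref{def:mean}.
\begin{enumerate}
\item Pathwise uniqueness holds for \eqref{eq:limit}. For every admissible
triple there is a probabilistically strong solution $\eta$, and the law of
$(\eta,W)$ does not depend on the triple.
\item For every $\alpha>1$, an extension of the probability space of the
particles carries processes $\bar\eta^N$ such that each $(\bar\eta^N,W)$ has
the law of $(\eta,W)$ and
\[
\lim_{N\to\infty}\E\bigg[\sup_{t\le T}\|\eta^N_t-\bar\eta^N_t\|_{H^{-\alpha-1}}^2
+\int_0^T\|\eta^N_t-\bar\eta^N_t\|_{H^{-\alpha}}^2\dd t\bigg]=0 .
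\]
\end{enumerate}
\end{theorem}

\begin{corollary}[{\cite[Theorem 1.1]{SZ25}}]\label{cor:main}
Let $v_0\in H^3(\T)$ be a probability density with $\inf v_0>0$. For every
$\alpha>1$, the process $\eta^N$ converges in distribution in
\[
L^2([0,T];H^{-\alpha})\cap C([0,T];H^{-\alpha-2})
\]
to the unique probabilistically strong solution of \eqref{eq:limit}.
\end{corollary}

From \cite{SZ24} we take only the existence and uniqueness of $X^N$ and $v$,
which are needed to define $\eta^N$ in the corollary. No result of
\cite{SZ25} is used. The other inputs are textbook facts, chiefly the
variational theory of linear SPDEs and the central limit theorem for
i.i.d.\ vectors in a Hilbert space. They are recalled in
Section~\ref{sec:prelim}.

\subsection{Related literature}

The study of fluctuations in negative Sobolev spaces was developed by
Fernandez and M\'el\'eard \cite{FM97}, and for common noise by Kurtz and
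Xiong \cite{KX04}. Both works assume regular interactions. The closest works
to ours are \cite{WZZ23,SZ25} and that of Nikolaev \cite{Nik25}, who treats
common noise and kernels in $L^2\cap L^\infty(\R^d)$. All three start from a
relative entropy bound, prove tightness, and identify the limit points.

Several recent papers treat singular kernels without common noise. Hao,
Zhang and Zhao \cite{HZZ26} and Wang and Zhao \cite{WZ26} obtain rates for
finite-dimensional projections, again from entropy bounds. Duerinckx and
Jabin \cite{DJ26} analyse a dual hierarchy for second-order systems and
obtain convergence at finitely many times. We know of no earlier proof of
Corollary~\ref{cor:main} that avoids estimating the joint law of the
particles.

Our argument borrows several ideas. The symmetrized form of the interaction,
and the use of the sign of the vorticity near the diagonal, go back to
Delort \cite{Del91} and Schochet \cite{Sch96}. Deterministic inequalities
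for this form, based on the stress tensor, are central to the modulated
energy method \cite{Ser20}. Nguyen and Serfaty \cite{NS26} prove singular
mean field limits by comparing mollifications of the empirical measure and
of its limit, and Lemma~\ref{lem:key} is in a similar spirit. Splitting a
kernel by the heat semigroup is a standard device, used for instance in
\cite{WZ26}. The coupling in Section~\ref{sec:coupling} follows the
classical proof of the martingale representation theorem
\cite[Section~8.2]{DZ14}. Eldan, Mikulincer and Zhai \cite{EMZ20} prove
central limit theorems by a similar comparison of square roots of
covariances.

\subsection{Outline of the proof}

The process $\eta^N$ solves \eqref{eq:limit} with a martingale $\cM^N$ in
place of $\cM$ and with an extra drift. This drift is $\sqrt N$ times a
quadratic expression in $\rho=\mu_N-v$. The difficulty is that the
expression is not continuous on any Sobolev space containing the Dirac
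masses. For this reason \cite{WZZ23,SZ25} estimate it through the law of the
particles.

However, $\rho$ is not an arbitrary distribution: it satisfies
$|\rho|\le\rho+2v$. Using this, we show in Lemma~\ref{lem:key} that the
quadratic expression is $O(\|\rho\|_{H^{-5/4}}^{8/7})$ for \emph{every}
configuration of the particles. All that matters is that $8/7>1$. The usual
energy estimate for the linear equation then absorbs the extra drift and
bounds $\eta^N$ uniformly in $N$.

In particular $\mu_N\to v$, so the covariance of $\cM^N$ approaches that of
$\cM$. This lets us construct an admissible triple close to
$(\eta_0^N,\cM^N,W)$, with the same $W$. The same energy estimate shows that
the solution driven by this triple is close to $\eta^N$.

Thus the proof needs no entropy, Fisher information or exponential moment
estimate. It also omits the tightness argument, the identification of limit
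points, and the comparison with McKean--Vlasov particles.

\subsubsection*{Organization of the paper}
Section~\ref{sec:prelim} contains definitions and standard facts.
Section~\ref{sec:uniform} proves the estimates on the interaction and the
energy estimate. Section~\ref{sec:limit} constructs the coupling, solves
\eqref{eq:limit}, and proves the main results.

\subsubsection*{Notation}
We write $\la f,\varphi\ra$ for the pairing of a real distribution with a
test function, $\hat f(k)=(2\pi)^{-2}\la f,e^{-ik\cdot x}\ra$,
$\la k\ra=(1+|k|^2)^{1/2}$, and
$\|f\|_{H^a}^2=\sum_{k\in\Z^2}\la k\ra^{2a}|\hat f(k)|^2$. The normal
filtration generated by a process $Y$ is $(\cF^Y_t)$. The scalar quadratic
variation of a Hilbert-valued local martingale $Z$ is $[Z]$, and
$\|\cdot\|_{\HS}$ is the Hilbert--Schmidt norm. Constants $C$, and those
implicit in $\lesssim$, are deterministic. Unless indicated otherwise they
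depend only on $\alpha$, $\sigma$, $T$ and $\|v_0\|_{L^2}$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions of solutions}

The particles are defined on a stochastic basis with a normal filtration
$(\cF_t)$. The $X_i(0)$ are $\cF_0$-measurable, and $(W,B_1,\dots,B_N)$ is
an $(\cF_t)$-Brownian motion for each $N$.

\begin{definition}\label{def:mean}
A solution of \eqref{eq:vortex} is a continuous adapted process for which,
almost surely, the drift is integrable in time and \eqref{eq:vortex} holds.
A solution of \eqref{eq:mean} is a continuous $L^2$-valued
$(\cF^W_t)$-adapted process of probability densities such that
$\|v_t\|_{L^2}\le\|v_0\|_{L^2}$ and, for all $\varphi\in C^\infty(\T)$,
\begin{equation}\label{eq:meanweak}
\mathrm d\la v,\varphi\ra=\big\la v,\Delta\varphi+\tfrac12(\sigma\cdot\nabla)^2\varphi
+K*v\cdot\nabla\varphi\big\ra\dd t+\la v,\sigma\cdot\nabla\varphi\ra\dd W_t .
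\end{equation}
\end{definition}

The solution $v$ is a Borel functional of $W$, which we fix from now on. On
any other space with a Brownian motion $W$, the letter $v$ denotes the same
functional.

\begin{definition}\label{def:data}
A triple $(\eta_0,\cM,W)$ is \emph{admissible} if $W$ is a real Brownian
motion and the following hold for all $\varphi\in C^\infty(\T)$.
\begin{enumerate}
\item $\cM$ is a continuous $H^{-3}$-valued process with $\cM_0=0$, and for
$s<t$,
\begin{equation}\label{eq:condlaw}
\E\Big[e^{i\la\cM_t-\cM_s,\varphi\ra}\,\Big|\,\cF_T^W\vee\cF_s^{\cM}\Big]
=\exp\Big(-\int_s^t\la v_r,|\nabla\varphi|^2\ra\dd r\Big).
\end{equation}
\item $\eta_0$ is a centered Gaussian element of $H^{-3}$, independent of
$(\cM,W)$, and $\la\eta_0,\varphi\ra$ has variance
$\la v_0,\varphi^2\ra-\la v_0,\varphi\ra^2$.
\end{enumerate}
\end{definition}

\begin{remark}
Condition \eqref{eq:condlaw} is the one in \cite{SZ25}. It says that, given
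$W$, the process $\cM$ has independent centered Gaussian increments with
prescribed covariances. Hence all admissible triples have the same law. The
independence of $\eta_0$ is left implicit in \cite{SZ25}. We state it
because it is needed to determine the law of the limit.
\end{remark}

For $w\in L^2$ and $\varphi\in C^\infty(\T)$, put
\[
\Psi_w\varphi(x)=\int_{\T}\big(\nabla\varphi(x)-\nabla\varphi(y)\big)\cdot K(x-y)\,w(y)\dd y .
\]
The kernel is bounded, and continuous off the diagonal, so $\Psi_w\varphi$
is continuous. Lemma~\ref{lem:linear} shows that it belongs to $H^2$. Since
$K$ is odd,
\[
\la\eta,\Psi_w\varphi\ra=\la w\,K*\eta+\eta\,K*w,\nabla\varphi\ra
\qquad\text{for }w\in H^2,\ \eta\in H^{-2}.
\]
The weak formulation below is therefore that of \cite[Section~2.1]{SZ25},
where $v_t\in H^2$.

\begin{definition}\label{def:solution}
Consider a normal filtration for which $W$ is a Brownian motion and $\cM$ is
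adapted. A solution of \eqref{eq:limit} is an adapted process $\eta$, with
paths in $L^2([0,T];H^{-\alpha})\cap C([0,T];H^{-\alpha-2})$ for every
$\alpha>1$, such that for all $\varphi\in C^\infty(\T)$, almost surely for
all $t$,
\begin{equation}\label{eq:limitweak}
\begin{split}
\la\eta_t,\varphi\ra={}&\la\eta_0+\cM_t,\varphi\ra
+\int_0^t\big\la\eta_s,\Delta\varphi+\tfrac12(\sigma\cdot\nabla)^2\varphi
+\Psi_{v_s}\varphi\big\ra\dd s\\
&+\int_0^t\la\eta_s,\sigma\cdot\nabla\varphi\ra\dd W_s .
\end{split}
\end{equation}
It is \emph{probabilistically strong} if the filtration is the normal
filtration generated by $(\eta_0,\cM,W)$. \emph{Pathwise uniqueness} means
that two solutions on one stochastic basis with the same $(\eta_0,\cM,W)$
are indistinguishable.
\end{definition}

\subsection{Sobolev spaces}

Let $a>1$. Then $H^a\subset C(\T)$, the probability measures form a bounded
subset of $H^{-a}$, and $x\mapsto\delta_x$ is continuous into $H^{-a}$. We
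also have the standard product estimate
\begin{equation}\label{eq:product}
\|fg\|_{H^b}\le C_{a,b}\|f\|_{H^a}\|g\|_{H^b},\qquad 0\le b\le a .
\end{equation}

The norms in Theorem~\ref{thm:main} decrease as $\alpha$ increases. So we
may fix $\alpha\in(1,\frac54)$, and we set
\begin{gather*}
V=H^{-\alpha},\qquad H=H^{-\alpha-1},\qquad V'=H^{-\alpha-2},\qquad
\|\cdot\|_*=\|\cdot\|_{H^{-5/4}},\\
\cX=C([0,T];H)\cap L^2([0,T];V),\qquad
\|u\|_{\cX}^2=\sup_{t\le T}\|u_t\|_H^2+\int_0^T\|u_t\|_V^2\dd t .
\end{gather*}
The inner product $(\cdot,\cdot)$ of $H$ extends to the duality between $V'$
and $V$. Since $\alpha<\frac54<\alpha+1$, for every $\eps>0$ we have
\begin{equation}\label{eq:interp}
\|u\|_*\le\eps\|u\|_V+C_\eps\|u\|_H .
\end{equation}

\subsection{Two results from probability in Hilbert spaces}

The first is the basic result of the variational theory; see \cite{KR81} or
\cite[Section~2.5 and Chapter~3]{RL18}. We work with a normal filtration for
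which $W$ is a Brownian motion. Processes are progressively measurable, and
martingales start from $0$.

\begin{lemma}\label{lem:KR}
\begin{enumerate}
\item Suppose that $u_t=u_0+\int_0^tF_s\dd s+Z_t$ in $V'$, where $Z$ is a
continuous $H$-valued local martingale and, almost surely, $u_0\in H$,
$u\in L^2([0,T];V)$ and $F\in L^2([0,T];V')$. Then $u\in\cX$ almost surely,
and
\[
\|u_t\|_H^2=\|u_0\|_H^2+2\int_0^t(F_s,u_s)\dd s+[Z]_t+2\int_0^t(u_s,\mathrm dZ_s).
\]
\item Let $S:V\to H$ be a bounded linear operator. Let $A_t:V\to V'$ be
progressively measurable random linear operators such that, for all
$u\in V$,
\begin{equation}\label{eq:coercive}
\|A_tu\|_{V'}\le C\|u\|_V,\qquad
2(A_tu,u)+\|Su\|_H^2\le-\|u\|_V^2+C\|u\|_H^2 .
\end{equation}
Let $u_0\in L^2(\Omega;H)$ be measurable at time $0$, and let $M$ be a
continuous square-integrable $H$-valued martingale. Then
$\mathrm du=A_tu\dd t+Su\dd W_t+\mathrm dM_t$ has an adapted solution
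starting from $u_0$, with paths in $\cX$.
\end{enumerate}
\end{lemma}

The second is the classical central limit theorem, stated as a coupling.

\begin{lemma}\label{lem:CLT}
Let $\xi_i$ be i.i.d.\ centered elements of $L^2(\Omega;H)$, and let $\zeta$
be uniform on $[0,1]$ and independent of them. Put
$Y_N=N^{-1/2}\sum_{i\le N}\xi_i$. There are centered Gaussian elements
$\bar Y_N$ of $H$, with the covariance of $\xi_1$, such that $\bar Y_N$ is a
measurable function of $(Y_N,\zeta)$ and $\E\|Y_N-\bar Y_N\|_H^2\to0$.
\end{lemma}

Indeed, $Y_N$ converges in law to this Gaussian \cite[Theorem~10.5]{LT91}
and has the same second moment. It therefore converges in the quadratic
Wasserstein distance \cite[Theorem~6.9]{Vil09}. The variable $\zeta$ serves
to realize an optimal coupling \cite[Theorem~6.10]{Kal02}.

\section{Uniform estimates}\label{sec:uniform}

In this section we bound $\eta^N$ in $L^2(\Omega;\cX)$. We first derive its
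equation. For finite signed measures $\mu,\nu$ and
$\varphi\in C^\infty(\T)$, define the symmetric bilinear form
\[
\cB_\varphi(\mu,\nu)=\frac12\iint\big(\nabla\varphi(x)-\nabla\varphi(y)\big)\cdot K(x-y)\,
\mu(\mathrm dx)\,\nu(\mathrm dy).
\]
Its kernel is bounded, and $2\cB_\varphi(\nu,w)=\la\nu,\Psi_w\varphi\ra$ for
$w\in L^2$. Since $K$ is odd,
\[
\frac1{N^2}\sum_{i\ne j}\nabla\varphi(X_i^N)\cdot K(X_i^N-X_j^N)=\cB_\varphi(\mu_N,\mu_N),
\qquad
\la v,K*v\cdot\nabla\varphi\ra=\cB_\varphi(v,v).
\]
Apply It\^o's formula to $\la\mu_N,\varphi\ra$, subtract
\eqref{eq:meanweak}, and expand $\cB_\varphi(\mu_N,\mu_N)$ around $v$. This
gives
\begin{equation}\label{eq:etaNweak}
\begin{split}
\mathrm d\la\eta^N,\varphi\ra={}&\big\la\eta^N,\Delta\varphi+\tfrac12(\sigma\cdot\nabla)^2\varphi
+\Psi_{v_t}\varphi\big\ra\dd t+\la R^N_t,\varphi\ra\dd t\\
&+\la\eta^N,\sigma\cdot\nabla\varphi\ra\dd W_t+\mathrm d\la\cM^N_t,\varphi\ra,
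\end{split}
\end{equation}
where
\[
\la R_t^N,\varphi\ra=\sqrt N\,\cB_\varphi\big(\mu_N(t)-v_t,\mu_N(t)-v_t\big),
\qquad
\cM_t^N=-\sqrt{\frac2N}\sum_{i=1}^N\int_0^t\nabla\delta_{X_i^N(s)}\cdot\mathrm dB_i(s).
\]
The number $c_\alpha=2\sum_{j=1}^2\|\partial_j\delta_x\|_H^2$ is finite and
does not depend on $x$. Thus $\cM^N$ is a continuous $H$-valued martingale
with $\E\|\cM_T^N\|_H^2=c_\alpha T$.

\subsection{Estimates on the interaction}

Both estimates of this subsection are deterministic. The first handles the
linear part of the interaction.

\begin{lemma}\label{lem:linear}
For $w\in L^2$ and $\varphi\in C^\infty(\T)$ we have
$\|\Psi_w\varphi\|_{H^2}\lesssim\|w\|_{L^2}\|\varphi\|_{H^{\alpha+2}}$.
Hence $\la L_wu,\varphi\ra=\la u,\Psi_w\varphi\ra$ defines an operator with
$\|L_wu\|_{V'}\lesssim\|w\|_{L^2}\|u\|_{H^{-2}}$.
\end{lemma}

\begin{proof}
Let $f$ be smooth and $z=K*f$. Then $\nabla\cdot z=0$ and
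$\partial_1z_2-\partial_2z_1=f-\hat f(0)$. Integration by parts gives
\[
\cB_\varphi(f,f)=\int(\partial_1z_2-\partial_2z_1)\,z\cdot\nabla\varphi
=\int(z_1^2-z_2^2)\,\partial_1\partial_2\varphi
+\int z_1z_2\,(\partial_2^2-\partial_1^2)\varphi .
\]
Polarize this identity and apply \eqref{eq:product} with $a=\alpha$ and
$b=1$. For smooth $w$ we obtain
\[
|\la f,\Psi_w\varphi\ra|=2|\cB_\varphi(f,w)|
\lesssim\|K*f\|_{H^{-1}}\|K*w\|_{H^1}\|\nabla^2\varphi\|_{H^\alpha}
\lesssim\|f\|_{H^{-2}}\|w\|_{L^2}\|\varphi\|_{H^{\alpha+2}} .
\]
The bound extends to $w\in L^2$ by approximation, and the lemma follows by
duality.
\end{proof}

The next lemma is the main step of the proof.

\begin{lemma}\label{lem:key}
Let $\mu$ be a probability measure on $\T$, let $w\in L^2$ be a probability
density, and put $\rho=\mu-w$. For all $\varphi\in C^\infty(\T)$,
\[
|\cB_\varphi(\rho,\rho)|\lesssim\big(1+\|w\|_{L^2}^2\big)\,
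\|\rho\|_*^{8/7}\,\|\varphi\|_{H^{\alpha+2}} .
\]
\end{lemma}

\begin{proof}
Put $r=\|\rho\|_*$. Then $r\lesssim1$, and we may assume $r>0$. Let
$\Gamma_t(x)=(4\pi t)^{-1}e^{-|x|^2/4t}$ on $\R^2$, and let
$p_t(x)=\sum_{n\in\Z^2}\Gamma_t(x+2\pi n)$ be the heat kernel of $\T$. For
$\tau>0$ set $K_\tau=p_\tau*K$. Write $\cB_\varphi(\rho,\rho)=I_1+I_2$
according to the splitting $K=K_\tau+(K-K_\tau)$.

\emph{The smooth part.} The kernel $K_\tau$ is smooth and odd, so
$I_1=\la\rho,\nabla\varphi\cdot K_\tau*\rho\ra$. Convolution with $K_\tau$
is a Fourier multiplier that vanishes at $k=0$ and has modulus
$|k|^{-1}e^{-\tau|k|^2}$ elsewhere. Therefore
\[
\|K_\tau*\rho\|_{H^{5/4}}\lesssim r\sup_{k\ne0}|k|^{3/2}e^{-\tau|k|^2}\lesssim\tau^{-3/4}r .
\]
Since $H^{5/4}$ is an algebra, we get
\begin{equation}\label{eq:I1}
|I_1|\lesssim\tau^{-3/4}r^2\,\|\nabla\varphi\|_{H^{5/4}} .
\end{equation}

\emph{The singular part.} Comparing Fourier coefficients shows that
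$K-K_\tau=\int_0^\tau\nabla^\perp p_t\dd t$. Both sides are continuous away
from $0$, so the identity holds at every $x\ne0$. On $\R^2\setminus\{0\}$,
\[
|x|\int_0^\tau|\nabla\Gamma_t(x)|\dd t
=\int_0^\tau\frac{|x|^2}{8\pi t^2}\,e^{-|x|^2/4t}\dd t
=\frac1{2\pi}e^{-|x|^2/4\tau}=2\tau\,\Gamma_\tau(x).
\]
The distance on $\T$ satisfies $\operatorname{dist}(x,0)\le|x+2\pi n|$ for
all $n\in\Z^2$. Summing over $n$ gives
\[
\operatorname{dist}(x,0)\,|K(x)-K_\tau(x)|\le2\tau\,p_\tau(x),
\]
which is also true at $x=0$. Now we use positivity, in the form
$|\rho|\le\mu+w=\rho+2w$:
\begin{align*}
|I_2|&\le\tau\,\|\nabla^2\varphi\|_{L^\infty}
\iint p_\tau(x-y)\,(\rho+2w)(\mathrm dx)\,(\rho+2w)(\mathrm dy)\\
&=\tau\,\|\nabla^2\varphi\|_{L^\infty}\,\|p_{\tau/2}*(\rho+2w)\|_{L^2}^2 .
\end{align*}
We have $\|p_{\tau/2}*w\|_{L^2}\le\|w\|_{L^2}$. Since $\hat\rho(0)=0$, we
also have
\[
\|p_{\tau/2}*\rho\|_{L^2}^2\lesssim r^2\sup_{k\ne0}|k|^{5/2}e^{-\tau|k|^2}\lesssim\tau^{-5/4}r^2 .
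\]
Hence
\begin{equation}\label{eq:I2}
|I_2|\lesssim\big(\tau^{-1/4}r^2+\tau\|w\|_{L^2}^2\big)\|\nabla^2\varphi\|_{L^\infty}.
\end{equation}

As $\alpha>1$, both norms of $\varphi$ in \eqref{eq:I1} and \eqref{eq:I2}
are at most $C\|\varphi\|_{H^{\alpha+2}}$. Choose $\tau=r^{8/7}$. Then
$\tau^{-3/4}r^2=r^{8/7}$ and $\tau^{-1/4}r^2=r^{12/7}\lesssim r^{8/7}$,
which proves the lemma.
\end{proof}

Set $r_N(t)=\|\mu_N(t)-v_t\|_*$. By Lemma~\ref{lem:key}, $R^N$ takes values
in $V'$, and
\begin{equation}\label{eq:R}
\|R_t^N\|_{V'}\le C\,r_N(t)^{1/7}\,\|\eta_t^N\|_*,\qquad r_N(t)\le C .
\end{equation}

\subsection{The energy estimate}

From now on,
\[
Su=-\sigma\cdot\nabla u,\qquad A_t=\Delta+\tfrac12S^2+L_{v_t}.
\]
Since $\nabla\cdot\sigma=0$, both \eqref{eq:limitweak} and
\eqref{eq:etaNweak} are equations in $V'$ of the form
\begin{equation}\label{eq:abstract}
\mathrm du=(A_tu+f_t)\dd t+Su\dd W_t+\mathrm dM_t .
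\end{equation}
In the first $(f,M)=(0,\cM)$, and in the second $(f,M)=(R^N,\cM^N)$.

\begin{lemma}\label{lem:coercive}
The operators $A_t$ and $S$ satisfy the hypotheses of
Lemma~\ref{lem:KR}(2).
\end{lemma}

\begin{proof}
Boundedness and measurability follow from the smoothness of $\sigma$,
Lemma~\ref{lem:linear} and Definition~\ref{def:mean}. By density, it remains
to prove the second inequality in \eqref{eq:coercive} for smooth $u$.

Put $m_k=\la k\ra^{-2\alpha-2}$. Since $\sigma$ is real and
$\hat\sigma(k-l)\cdot(k-l)=0$, for smooth $h$ we have
\[
(Sh,u)+(h,Su)=-i\sum_{k,l}\big(\hat\sigma(k-l)\cdot l\big)(m_k-m_l)\,
\hat h(l)\,\overline{\hat u(k)} .
\]
The mean value theorem and the inequality
$\la\xi\ra\le\sqrt2\,\la\xi'\ra\la\xi-\xi'\ra$ give
\[
|l|\,|m_k-m_l|\lesssim\la k-l\ra^{2\alpha+4}m_l
\lesssim\la k-l\ra^{3\alpha+5}\sqrt{m_km_l}.
\]
As $\hat\sigma$ decays rapidly, Young's convolution inequality yields
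$|(Sh,u)+(h,Su)|\lesssim\|h\|_H\|u\|_H$. Taking $h=Su$, we find
\[
(S^2u,u)+\|Su\|_H^2\lesssim\|u\|_V\|u\|_H .
\]
Moreover $(\Delta u,u)=-\|u\|_V^2+\|u\|_H^2$, and
$|(L_{v_t}u,u)|\lesssim\|u\|_*\|u\|_V$ by Lemma~\ref{lem:linear}. Thus
\[
2(A_tu,u)+\|Su\|_H^2\le-2\|u\|_V^2+C\|u\|_*\|u\|_V,
\]
and \eqref{eq:interp} finishes the proof.
\end{proof}

\begin{proposition}\label{prop:energy}
Let $u$ be an adapted solution of \eqref{eq:abstract} with $u_0\in H$ and
$u\in L^2([0,T];V)$ almost surely. Assume that $M$ is a continuous
square-integrable $H$-valued martingale, and that
\[
\|f_t\|_{V'}\le\Lambda\|u_t\|_*+g_t
\]
for a constant $\Lambda$ and a process $g\in L^2([0,T]\times\Omega)$. Then
\[
\E\|u\|_{\cX}^2\le C_\Lambda\,\E\Big[\|u_0\|_H^2+\|M_T\|_H^2+\int_0^Tg_t^2\dd t\Big].
\]
\end{proposition}

\begin{proof}
Constants in this proof may depend on $\Lambda$. Put
$\Xi=\|u_0\|_H^2+[M]_T+\int_0^Tg_t^2\dd t$. The expectation on the right is
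$\E\Xi$, which we may assume finite. Let $Z=\int_0^\cdot Su\dd W+M$. For
every $\eps>0$,
\begin{gather*}
[Z]_t\le(1+\eps)\int_0^t\|Su_s\|_H^2\dd s+(1+\eps^{-1})[M]_t,\\
2(f_t,u_t)\le\eps\|u_t\|_V^2+C_\eps\big(\|u_t\|_H^2+g_t^2\big),
\end{gather*}
where the second line uses \eqref{eq:interp}. Choose $\eps$ small. Then
Lemma~\ref{lem:KR}(1) and \eqref{eq:coercive} give
\begin{equation}\label{eq:energy}
\|u_t\|_H^2+\frac12\int_0^t\|u_s\|_V^2\dd s
\le C\,\Xi+C\int_0^t\|u_s\|_H^2\dd s+2\int_0^t(u_s,\mathrm dZ_s).
\end{equation}

Let $\theta_n=T\wedge\inf\{t:\|u_t\|_H^2+\int_0^t\|u_s\|_V^2\dd s\ge n\}$.
Stop \eqref{eq:energy} at $\theta_n$, take expectations, apply Gronwall's
lemma, and let $n\to\infty$. This gives
$\E\int_0^T\|u_t\|_V^2\dd t\lesssim\E\Xi$, and therefore
$\E[Z]_T\lesssim\E\Xi$. By the Burkholder--Davis--Gundy inequality,
\[
2\,\E\sup_{t\le\theta_n}\Big|\int_0^t(u_s,\mathrm dZ_s)\Big|
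\le\frac12\,\E\sup_{t\le\theta_n}\|u_t\|_H^2+C\,\E[Z]_T<\infty .
\]
Take the supremum over $t\le\theta_n$ in \eqref{eq:energy}, take
expectations, and let $n\to\infty$. We obtain
$\E\sup_{t\le T}\|u_t\|_H^2\lesssim\E\Xi$.
\end{proof}

\begin{corollary}\label{cor:uniform}
We have $\sup_N\E\|\eta^N\|_{\cX}^2\le C$. In particular,
\begin{equation}\label{eq:LLN}
\E\int_0^Tr_N(t)^2\dd t\le\E\int_0^T\|\mu_N(t)-v_t\|_V^2\dd t\le\frac CN .
\end{equation}
\end{corollary}

\begin{proof}
The paths of $\eta^N$ are continuous in $V$. By \eqref{eq:R},
Proposition~\ref{prop:energy} applies to $u=\eta^N$ with $g=0$ and with
$\Lambda$ independent of $N$. Finally $\E\|\cM^N_T\|_H^2=c_\alpha T$, and
independence gives
$\E\|\eta_0^N\|_H^2=\E\|\delta_{X_1(0)}-v_0\|_H^2\le C$.
\end{proof}

\section{The fluctuation SPDE and convergence}\label{sec:limit}

\subsection{Coupling with the limiting noise}\label{sec:coupling}

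For $h\in H$, define $\varphi_h\in H^{\alpha+1}$ by
$(f,h)=\la f,\varphi_h\ra$ for all $f\in H$. The map $h\mapsto\varphi_h$ is
an isomorphism. For a probability measure $\mu$ on $\T$, let $Q(\mu)$ be the
nonnegative operator on $H$ given by
\[
(Q(\mu)h,h')=2\la\mu,\nabla\varphi_h\cdot\nabla\varphi_{h'}\ra .
\]

\begin{lemma}\label{lem:sqrt}
For every probability measure $\mu$ we have
$\|Q(\mu)^{1/2}\|_{\HS}^2=c_\alpha$. If probability measures $\mu_n$
converge to $\mu$ in $V$, then
$\|Q(\mu_n)^{1/2}-Q(\mu)^{1/2}\|_{\HS}\to0$.
\end{lemma}

\begin{proof}
Since $\partial_j\varphi_h(x)=-(\partial_j\delta_x,h)$, Parseval's identity
gives $\operatorname{tr}Q(\mu)=c_\alpha$. This is the first claim. Since
$H^\alpha$ is an algebra, the operator norm of $Q(\mu_n)-Q(\mu)$ is at most
$C\|\mu_n-\mu\|_V$. So the square roots converge in operator norm. They all
have Hilbert--Schmidt norm $\sqrt{c_\alpha}$, as does their limit. Hence
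they converge weakly, and then strongly, in the Hilbert space of
Hilbert--Schmidt operators.
\end{proof}

We now extend the probability space of the particles by a uniform variable
$\zeta$ and a cylindrical Wiener process $\beta'$ on $H$. They are
independent of each other and of everything else. We enlarge $(\cF_t)$ by
$\beta'$, and by $\zeta$ at time $0$.

\begin{proposition}\label{prop:coupling}
There are admissible triples $(\bar\eta_0^N,\bar\cM^N,W)$ such that
$\bar\eta_0^N$ is $\cF_0$-measurable, $\bar\cM^N$ is a continuous
square-integrable $H$-valued $(\cF_t)$-martingale, and
\[
\lim_{N\to\infty}\E\Big[\|\eta_0^N-\bar\eta_0^N\|_H^2+\|\cM_T^N-\bar\cM_T^N\|_H^2\Big]=0 .
\]
\end{proposition}

\begin{proof}
Lemma~\ref{lem:CLT}, applied to $\xi_i=\delta_{X_i(0)}-v_0$, provides
$\bar\eta^N_0$.

To construct the noise, fix $N$. Write $\cM^N=\int_0^\cdot\Phi_s\dd B_s$,
where $B=(B_1,\dots,B_N)$ and
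\[
\Phi_s:\R^{2N}\to H,\qquad
\Phi_sy=-\sqrt{\frac2N}\sum_{i=1}^Ny_i\cdot\nabla\delta_{X_i^N(s)} .
\]
Then $\Phi_s\Phi_s^*=Q(\mu_N(s))$. The polar decomposition reads
$\Phi_s=Q(\mu_N(s))^{1/2}U_s$, where
\[
U_s=\lim_{\eps\downarrow0}\Phi_s(\Phi_s^*\Phi_s+\eps)^{-1/2}.
\]
The process $U$ is predictable, and $P_s=U_sU_s^*$ is the orthogonal
projection onto the range of $\Phi_s$. For $h\in H$, define
\[
\beta^N_t(h)=\int_0^tU_s^*h\cdot\mathrm dB_s+\int_0^t\big((I-P_s)h,\mathrm d\beta'_s\big).
\]
The covariation of $\beta^N(h)$ with $\beta^N(h')$ is $t\,(h,h')$, and its
covariation with $W$ is zero. By L\'evy's characterization, $\beta^N$ is a
cylindrical $(\cF_t)$-Wiener process on $H$, and $\beta^N$, $W$ and $\cF_0$
are independent. Since $Q(\mu_N(s))^{1/2}(I-P_s)=0$, we have
\[
\cM_t^N=\int_0^tQ(\mu_N(s))^{1/2}\dd\beta^N_s .
\]
We define
\[
\bar\cM_t^N=\int_0^tQ(v_s)^{1/2}\dd\beta^N_s .
\]
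This integrand is a functional of $W$, and $W$ is independent of $\beta^N$.
Given $W$, the process $\bar\cM^N$ is therefore a Wiener integral. Its
increments are conditionally independent and centered Gaussian, and
$\la\bar\cM^N_t-\bar\cM^N_s,\varphi\ra$ has conditional variance
$2\int_s^t\la v_r,|\nabla\varphi|^2\ra\dd r$. This is \eqref{eq:condlaw}.
The pair $(\bar\cM^N,W)$ is independent of $\cF_0$, and hence of
$\bar\eta_0^N$. So the triple is admissible.

Finally, It\^o's isometry gives
\[
\E\|\cM_T^N-\bar\cM_T^N\|_H^2
=\E\int_0^T\big\|Q(\mu_N(s))^{1/2}-Q(v_s)^{1/2}\big\|_{\HS}^2\dd s .
\]
By Lemma~\ref{lem:sqrt} and \eqref{eq:LLN}, the integrand is at most
$4c_\alpha$ and tends to $0$ in measure on $[0,T]\times\Omega$. The integral
therefore tends to $0$.
\end{proof}

\subsection{Well-posedness}

\begin{proposition}\label{prop:wellposed}
Part (1) of Theorem~\ref{thm:main} holds, and the strong solution satisfies
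$\E\|\eta\|_{\cX}^2<\infty$.
\end{proposition}

\begin{proof}
\emph{Uniqueness.} The difference of two solutions solves
\eqref{eq:abstract} with $u_0=0$, $f=0$ and $M=0$. It vanishes by
Proposition~\ref{prop:energy}.

\emph{Existence.} Let $(\eta_0,\cM,W)$ be admissible, and let $(\cG_t)$ be
its normal filtration. The conditional law of $(\eta_0,\cM|_{[0,t]})$ given
$W$ depends only on $v|_{[0,t]}$, and hence only on $W|_{[0,t]}$. So $W$ is
a $(\cG_t)$-Brownian motion. By \eqref{eq:condlaw} and the independence of
$\eta_0$, each $\la\cM,\varphi\ra$ is a $(\cG_t)$-martingale.
Definition~\ref{def:data} and Doob's inequality give
\[
\E|\hat\eta_0(k)|^2\lesssim1,\qquad
\E\sup_{t\le T}|\widehat{\cM}_t(k)|^2\lesssim|k|^2 .
\]
Sum these bounds against $\la k\ra^{-2\alpha-2}$. It follows that
$\eta_0\in L^2(\Omega;H)$ and that $\cM$ is a continuous square-integrable
martingale in $H$.

Lemmas~\ref{lem:KR}(2) and \ref{lem:coercive} now give a $(\cG_t)$-adapted
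process $\eta$ with paths in $\cX$ that satisfies \eqref{eq:limitweak}.
Proposition~\ref{prop:energy} gives $\E\|\eta\|_{\cX}^2<\infty$. By the
uniqueness argument, the processes obtained for different
$\alpha\in(1,\frac54)$ coincide. Thus $\eta$ has the regularity required in
Definition~\ref{def:solution}.

\emph{The law.} Write $\eta=\Theta(\eta_0,\cM,W)$ with a Borel map $\Theta$.
Whether $\Theta(\eta_0,\cM,W)$ is adapted to $(\cG_t)$ and satisfies
\eqref{eq:limitweak} depends only on the law of the triple. Indeed, $v$ is a
fixed functional of $W$, and the It\^o integral in \eqref{eq:limitweak} is a
limit in probability of Riemann sums. So the same map $\Theta$ gives the
strong solution for every admissible triple. This determines the law of
$(\eta,W)$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to prove part (2). Let $\bar\eta^N$ be the strong solution of
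\eqref{eq:limit} for the triple $(\bar\eta_0^N,\bar\cM^N,W)$ of
Proposition~\ref{prop:coupling}. It is $(\cF_t)$-adapted, and
$(\bar\eta^N,W)$ has the law of $(\eta,W)$.

The difference $u=\eta^N-\bar\eta^N$ solves \eqref{eq:abstract} with $f=R^N$
and $M=\cM^N-\bar\cM^N$. By \eqref{eq:R},
\[
\|R_t^N\|_{V'}\le C\|u_t\|_*+C\,r_N(t)^{1/7}\|\bar\eta_t^N\|_V .
\]
Proposition~\ref{prop:energy} therefore gives
\[
\E\|\eta^N-\bar\eta^N\|_{\cX}^2\lesssim
\E\|\eta_0^N-\bar\eta_0^N\|_H^2+\E\|\cM_T^N-\bar\cM_T^N\|_H^2
+\E\int_0^Tr_N(t)^{2/7}\|\bar\eta_t^N\|_V^2\dd t .
\]
The first two terms tend to $0$ by Proposition~\ref{prop:coupling}. For the
third, fix $\lambda>0$ and split according to whether
$\|\bar\eta^N_t\|_V\le\lambda$. On this set we use \eqref{eq:LLN} and
H\"older's inequality. On its complement we use $r_N\le C$ and the fact that
$\bar\eta^N$ has the law of $\eta$. The third term is then at most
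\[
C\lambda^2N^{-1/7}+C\,\E\int_0^T\|\eta_t\|_V^2\,\mathbf 1_{\{\|\eta_t\|_V>\lambda\}}\dd t .
\]
Let $N\to\infty$ and then $\lambda\to\infty$. Since
$\E\|\eta\|_{\cX}^2<\infty$, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Under these hypotheses $X^N$ and $v$ are the unique strong solutions
constructed in \cite{SZ24}. The bounds $\inf v_t\ge\inf v_0$ and
$\|v_t\|_{L^2}\le\|v_0\|_{L^2}$ are part of the notion of solution in
\cite[Definition~2.1]{SZ25}. Taking $\varphi=1$ shows that $v_t$ has mass
one. Thus Definition~\ref{def:mean} is satisfied and Theorem~\ref{thm:main}
applies. It gives convergence in distribution in
$L^2([0,T];H^{-\alpha})\cap C([0,T];H^{-\alpha-1})$ for every $\alpha>1$.
This space embeds continuously in the one in the statement.
\end{proof}

\begin{thebibliography}{WZZ23}

\bibitem[Del91]{Del91}
J.-M. Delort.
Existence de nappes de tourbillon en dimension deux.
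\emph{J. Amer. Math. Soc.}, 4(3):553--586, 1991.

\bibitem[DJ26]{DJ26}
M. Duerinckx and P.-E. Jabin.
A duality method for mean-field limits with singular interactions: the 2D
Vlasov--Poisson equation and fluctuations.
arXiv:2608.04104, 2026.

\bibitem[DZ14]{DZ14}
G. Da Prato and J. Zabczyk.
\emph{Stochastic Equations in Infinite Dimensions}.
Second edition, Cambridge University Press, 2014.

\bibitem[EMZ20]{EMZ20}
R. Eldan, D. Mikulincer, and A. Zhai.
The CLT in high dimensions: quantitative bounds via martingale embedding.
\emph{Ann. Probab.}, 48(5):2494--2524, 2020.

\bibitem[FHM14]{FHM14}
N. Fournier, M. Hauray, and S. Mischler.
Propagation of chaos for the 2D viscous vortex model.
\emph{J. Eur. Math. Soc.}, 16(7):1423--1466, 2014.

\bibitem[FM97]{FM97}
B. Fernandez and S. M\'el\'eard.
A Hilbertian approach for fluctuations on the McKean--Vlasov model.
\emph{Stochastic Process. Appl.}, 71(1):33--53, 1997.

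\bibitem[HZZ26]{HZZ26}
Z. Hao, X. Zhang, and X. Zhao.
Quantitative propagation of chaos and fluctuations for kinetic
McKean--Vlasov SDEs with singular interaction kernels.
arXiv:2607.13379, 2026.

\bibitem[JW18]{JW18}
P.-E. Jabin and Z. Wang.
Quantitative estimates of propagation of chaos for stochastic systems with
$W^{-1,\infty}$ kernels.
\emph{Invent. Math.}, 214(1):523--591, 2018.

\bibitem[Kal02]{Kal02}
O. Kallenberg.
\emph{Foundations of Modern Probability}.
Second edition, Springer, 2002.

\bibitem[KR81]{KR81}
N. V. Krylov and B. L. Rozovskii.
Stochastic evolution equations.
\emph{J. Soviet Math.}, 16(4):1233--1277, 1981.

\bibitem[KX04]{KX04}
T. G. Kurtz and J. Xiong.
A stochastic evolution equation arising from the fluctuations of a class of
interacting particle systems.
\emph{Commun. Math. Sci.}, 2(3):325--358, 2004.

\bibitem[LT91]{LT91}
M. Ledoux and M. Talagrand.
\emph{Probability in Banach Spaces}.
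Springer, 1991.

\bibitem[Nik25]{Nik25}
P. Nikolaev.
Fluctuation behaviour for interacting particle systems with common noise.
arXiv:2504.05044, 2025.

\bibitem[NS26]{NS26}
Q. H. Nguyen and S. Serfaty.
Singular mean-field limits via a multiscale mollification metric.
arXiv:2607.10686, 2026.

\bibitem[Osa86]{Osa86}
H. Osada.
Propagation of chaos for the two dimensional Navier--Stokes equation.
\emph{Proc. Japan Acad. Ser. A Math. Sci.}, 62(1):8--11, 1986.

\bibitem[RL18]{RL18}
B. L. Rozovsky and S. V. Lototsky.
\emph{Stochastic Evolution Systems: Linear Theory and Applications to
Non-Linear Filtering}.
Second edition, Springer, 2018.

\bibitem[Sch96]{Sch96}
S. Schochet.
The point-vortex method for periodic weak solutions of the 2-D Euler
equations.
\emph{Comm. Pure Appl. Math.}, 49(9):911--965, 1996.

\bibitem[Ser20]{Ser20}
S. Serfaty.
Mean field limit for Coulomb-type flows.
\emph{Duke Math. J.}, 169(15):2887--2935, 2020.

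\bibitem[SZ24]{SZ24}
Y. Shao and X. Zhao.
Quantitative particle approximations of stochastic 2D Navier--Stokes
equation.
arXiv:2402.02336, 2024.

\bibitem[SZ25]{SZ25}
Y. Shao and X. Zhao.
The fluctuation behaviour of the stochastic point vortex model with common
noise.
arXiv:2501.06850, 2025.

\bibitem[Vil09]{Vil09}
C. Villani.
\emph{Optimal Transport: Old and New}.
Springer, 2009.

\bibitem[WZ26]{WZ26}
Z. Wang and X. Zhao.
Uniform partition-function estimates for Coulomb modulated energy at all
positive temperatures.
arXiv:2609.00867, 2026.

\bibitem[WZZ23]{WZZ23}
Z. Wang, X. Zhao, and R. Zhu.
Gaussian fluctuations for interacting particle systems with singular
kernels.
\emph{Arch. Ration. Mech. Anal.}, 247(5):101, 2023.

\end{thebibliography}

\end{document}
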